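\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bo}{\mathbf o}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The inverse problem for the discrete 1D Schr\"odinger operator
with small periodic potentials is universal and NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The spectrum of a Schr\"odinger operator on $\Z$ with a real $p$-periodic
potential is encoded by the heights of $p-1$ slits in the quasimomentum
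domain. We show that the set of possible heights is universal: arbitrarily
close to the zero potential, its affine sections approximate every compact
set. Characterizing the spectra and reconstructing a potential are strongly
NP-hard problems, even for small odd potentials. Every characterization of
the Lyapunov functions by polynomial inequalities has total degree at least
$2^{p^c}$. For data given by arithmetic circuits, the characterization
problem is complete for the existential theory of the reals.
\end{abstract}

\section{Introduction and main results}

Let $(Ly)_j=y_{j-1}+y_{j+1}+q_jy_j$ be the Schr\"odinger operator on
$\ell^2(\Z)$ with a potential of period $p\ge3$ from the space
$$
\cQ=\Big\{q:\Z_p\to\R:\ \sum_jq_j=0\Big\},\qquad \Z_p=\Z/p\Z .
$$
We write $|\cdot|$ for the maximum norm of a vector. The Lyapunov function
$\Delta(\lambda,q)$ is the trace of the monodromy matrix of $Ly=\lambda y$.
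The spectrum of $L$ is $\{\lambda\in\R:|\Delta(\lambda,q)|\le2\}$, and the
periodic eigenvalues are the $p$ zeros of $\Delta-2$, see \cite{Te}.

Call a real polynomial $P$ of degree $p$ \emph{normalized} if it is monic
and has no term $\lambda^{p-1}$. Call it \emph{admissible} if in addition it
has real critical points $\lambda_1<\dots<\lambda_{p-1}$ and
$$
P(\lambda_n)=2(-1)^{p-n}\cosh h_n,\qquad h_n\ge0,\quad n=1,\dots,p-1 .
$$
The numbers $h_n=h_n(P)$ are the Marchenko--Ostrovski heights. The mapping
$P\mapsto h(P)$ is a bijection of the admissible polynomials onto
$[0,\infty)^{p-1}$, and every admissible polynomial is the Lyapunov function
of a periodic Jacobi matrix, see \cite{Pe}, \cite{EY}, \cite{Te}. Each
$\Delta(\cdot,q)$ is admissible. We denote its heights by $h(q)$ and put
$$
\cH_p=\{h(q):q\in\cQ\},\qquad \cL_p=\{\Delta(\cdot,q):q\in\cQ\}.
$$
This paper concerns two parts of the inverse spectral problem:

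\smallskip\noindent
i) Characterization. Describe the set $\cH_p$, or equivalently $\cL_p$.

\noindent
ii) Reconstruction. Given $h\in\cH_p$, find a potential with these heights.

\smallskip
For the Hill operator the heights are free parameters, subject only to a
decay condition \cite{MO}. For Jacobi matrices they are free as well. The
discrete Schr\"odinger operator has half as many coefficients as a Jacobi
matrix, and it has resisted a similar treatment. Korotyaev and Kutsenko
\cite{KKu} posed both problems for this operator and singled out
Characterization as the hardest part. They studied odd potentials,
$q_{p+1-j}=-q_j$ with $p=2k$. For small odd $q$ outside certain thin cones,
they proved that $q\mapsto(h_1,\dots,h_k)$ is a local isomorphism and that
exactly $2^k$ odd potentials have the spectrum of $q$.

With complex potentials every normalized polynomial occurs. This follows
from Friedland's solution of the additive inverse eigenvalue problem
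\cite{F}, see also \cite{Pa}. Recent results on the complex isospectral sets
are in \cite{CFK}. A large real potential with well separated values has $p!$
real isospectral potentials \cite{Ka}, \cite{Sa}. On the other hand, a
typical finite-gap set of capacity one is not the spectrum of a
reflectionless discrete Schr\"odinger operator \cite{V}. The analogous
problem for finite matrices is discussed in \cite{H}, \cite{GS}. We know of
no earlier result on the complexity of these problems. For a different
question, the inverse eigenvalue problem for nonnegative matrices,
NP-hardness was proved in \cite{BC}.

We show that neither i) nor ii) has a tractable solution, however small the
potential is. For $q\in\cQ$ let $u\in\cQ$ be its primitive, and put
$$
q_j=u_j-u_{j-1},\qquad
\hat u_n=\frac1p\sum_{j\in\Z_p}u_je^{-2\pi inj/p},\qquad
w_n=\sum_{a+b=n}\hat u_a\hat u_b .
$$
Frequencies are added in $\Z_p$. We represent the nonzero ones by
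$1,\dots,p-1$ and put $\kappa_n=\pi n/p$. The letters $C,c$ denote positive
absolute constants. We begin with the asymptotics of the heights.

\begin{theorem}\label{T1}
There is $C$ such that for all $p$, all $q\in\cQ$ with $|u|\le p^{-C}$, and
$n=1,\dots,p-1$,
\begin{equation}\label{as}
\Big|\,h_n(q)-p\,\Big|\hat u_n+\frac{i\,w_n}{2\sin\kappa_n}\Big|\,\Big|
\le p^C|u|^3 .
\end{equation}
\end{theorem}

This is second order perturbation theory; earlier small potential
asymptotics are in \cite{vMou}, \cite{KKu}. What we need is that the second
term is a pure convolution and that the constants are polynomial in $p$. The
next two theorems are our main results.

\begin{theorem}\label{T2}
i) Let $K\subset U\subset\R^l$, where $K$ is compact and $U$ is open. For
every sufficiently large $p$ and every $\eta>0$ there is an injective affine
mapping $\mathcal A:\R^l\to\R^{p-1}$ such that
$$
K\subset\mathcal A^{-1}(\cH_p)\subset U,
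$$
and every $q\in\cQ$ with $h(q)\in\mathcal A(\R^l)$ satisfies $|q|<\eta$.

\noindent
ii) Suppose that $\cL_p$ is described by a Boolean combination of sign
conditions on real polynomials $f_1,\dots,f_M$ in the coefficients of a
normalized polynomial. If $p$ is sufficiently large, then
$\sum_i\deg f_i\ge2^{p^c}$.
\end{theorem}

We use the terminology of \cite{GJ}. The class $\exists\R$ consists of the
problems that reduce in polynomial time to the solvability over $\R$ of a
system of integer polynomial equations. An arithmetic circuit computes a
rational number from $1$ by the four arithmetic operations.

\begin{theorem}\label{T3}
i) For every $B>0$ there is $B'$ such that the following problem is NP-hard.
Given $p$ and a rational vector $h\in(0,p^{-B})^{p-1}$ with denominators at
most $p^{B'}$, distinguish between the two cases

(yes) every vector within distance $p^{-B'}$ of $h$ belongs to $\cH_p$;

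(no) no vector within distance $p^{-B'}$ of $h$ belongs to $\cH_p$.

\noindent
ii) It is NP-hard to decide

(a) whether an admissible polynomial $P$ with rational coefficients belongs
to $\cL_p$;

(b) whether $p$ rational numbers, with numerators and denominators
polynomially bounded in $p$, are the periodic eigenvalues for some $q\in\cQ$;

(c) whether, for $P$ as in (a), the set $P^{-1}([-2,2])$ is the spectrum of a
Schr\"odinger operator on $\Z$ with some bounded real potential, periodic or
not.

\noindent
iii) If the coefficients of $P$ are given by arithmetic circuits, then the
problem of deciding whether $P\in\cL_p$ is $\exists\R$-complete.
\end{theorem}

Part i) also applies to Reconstruction. The heights of a rational potential
can be computed to any prescribed number of digits in polynomial time. Hence
an algorithm that finds, for $h\in\cH_p$, a rational $q$ with
$|h(q)-h|\le\frac12p^{-B'}$ can be used to distinguish the two cases. Unless
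$\mathrm P=\mathrm{NP}$, no such algorithm runs in polynomial time. Only
polynomial accuracy is involved here, and all the data are spectra of
periodic Jacobi matrices.

The difficulty persists in two other standard settings.

\begin{theorem}\label{T4}
i) Theorem \ref{T3} i) remains true if $p=2k$, $h\in(0,p^{-B})^k$, and
$\cH_p$ is replaced by the set of vectors $(h_1(q),\dots,h_k(q))$ with $q$
odd.

\noindent
ii) It is NP-hard to decide whether given rational numbers are the
eigenvalues of a real tridiagonal matrix whose subdiagonal and superdiagonal
entries all equal $1$.
\end{theorem}

The potentials in part i) lie in the thin cones excluded in \cite{KKu}.
Part ii) is proved with large potentials.

We describe the mechanism informally. Write $\hat u_n=\ve r_ne^{i\theta_n}$
with $\ve$ small. By \eqref{as}, the sum $h_n+h_{p-n}$ determines the
amplitude $r_n$. The difference $h_{p-n}-h_n$ determines
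$\partial F/\partial\theta_n$, where
\begin{equation}\label{F}
F(r,\theta)=\frac16\sum_{a+b+c=0}r_ar_br_c\cos(\theta_a+\theta_b+\theta_c)
=\frac1{6p\ve^3}\sum_ju_j^3 .
\end{equation}
So the model problem for small potentials is to decide whether a given vector
is a value of the gradient $\nabla_\theta F$. Similar systems of sines
describe power flows, where feasibility is known to be NP-hard \cite{BV}. In
our case the interactions cannot be chosen, since all triples with zero sum
are present, and every one of the $p-1$ heights must be matched exactly.
Nevertheless, suitable amplitudes make $\nabla_\theta F$ imitate the gradient
of any odd trigonometric polynomial (Theorem \ref{TS}). A sparse set of
frequencies carries this polynomial. The remaining phases are held in place
by their coupling to one dominant frequency.

\section{Asymptotics for small potentials}

From now on $O(x)$ denotes a quantity bounded in modulus by $p^Cx$. A
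parameter is called \emph{small} if it is at most $p^{-C}$ with $C$
sufficiently large.

\medskip\noindent
{\bf Proof of Theorem \ref{T1}.}
Put $\ve=|u|$ and $\lambda=-2\cos\kappa$, where
$|\kappa-\kappa_n|\le\pi/(2p)$. Then $\sin\kappa\ge1/p$. After the
substitution $y_j\to(-1)^jy_j$ the equation becomes
$y_{j+1}+y_{j-1}=(2\cos\kappa+q_j)y_j$. Its monodromy matrix has the trace
$D(\kappa)=(-1)^p\Delta(-2\cos\kappa,q)$. Define $A_j,B_j$ by
$y_m=A_je^{im\kappa}+B_je^{-im\kappa}$ for $m=j-1,j$. Then
$$
\begin{pmatrix}A_{j+1}\\B_{j+1}\end{pmatrix}
=(I+v_jN_j)\begin{pmatrix}A_j\\B_j\end{pmatrix},\qquad
N_j=\begin{pmatrix}1&z^j\\-z^{-j}&-1\end{pmatrix},\quad
v_j=\frac{q_j}{2i\sin\kappa},\quad z=e^{-2i\kappa}.
$$
Each factor belongs to $SU(1,1)$. Therefore
$$
(I+v_pN_p)\cdots(I+v_1N_1)=\begin{pmatrix}a&b\\\bar b&\bar a\end{pmatrix},
\qquad |a|^2=1+|b|^2,\qquad D=2\Re(e^{ip\kappa}a).
$$
The part of degree $m$ in $q$ of this product, and its derivative in
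$\kappa$, are bounded by $(p^C\ve)^m$. Since $\sum v_j=0$, we obtain
$a-1,\,a'=O(\ve^2)$, $\ b,\,b'=O(\ve)$, and
$$
b=\sum_jv_jz^j+\sum_{j>l}v_jv_l(z^l-z^j)+O(\ve^3).
$$
The identity $\sum_{j>l}q_j-\sum_{j<l}q_j=2u_0-u_l-u_{l-1}$ gives
$$
\sum_{j>l}q_jq_l(z^l-z^j)
=2u_0\sum_lz^l(u_l-u_{l-1})-\sum_lz^l(u_l^2-u_{l-1}^2).
$$
At $\kappa=\kappa_n$ we have $z^p=1$ and
$1-z=2ie^{-i\kappa_n}\sin\kappa_n$. Summation by parts yields
$$
b(\kappa_n)=pe^{-i\kappa_n}\Big(\Big(1-\frac{iu_0}{\sin\kappa_n}\Big)\hat u_n
+\frac{iw_n}{2\sin\kappa_n}\Big)+O(\ve^3).
$$
Multiplying by the unimodular number $e^{iu_0/\sin\kappa_n}$, we get
\begin{equation}\label{b}
|b(\kappa_n)|=p\,\Big|\hat u_n+\frac{iw_n}{2\sin\kappa_n}\Big|+O(\ve^3).
\end{equation}

Since $D'=-2p\sin p\kappa+O(\ve^2)$, the function $D$ has a critical point
$\kappa_n^*=\kappa_n+O(\ve^2)$ for each $n$. These points account for all
$p-1$ critical points of $\Delta$, in increasing order. Write
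$D=2|a|\cos\Theta$, where $\Theta=p\kappa+\arg a$ and $\Theta'\ge1$. At
$\kappa_n^*$ we have $|a|\Theta'\sin\Theta=|a|'\cos\Theta$, and
$|a||a|'=\Re(\bar bb')=O(\ve|b|)$. Hence at this point
$$
\sinh^2h_n=\tfrac14D^2-1=|b|^2-|a|^2\sin^2\Theta=|b|^2(1+O(\ve^2)).
$$
Thus $h_n=|b(\kappa_n^*)|+O(\ve^3)=|b(\kappa_n)|+O(\ve^3)$, and \eqref{b}
gives \eqref{as}. \qed

\medskip
The next two lemmas are proved in the Appendix. The first is a rough a priori
estimate; for estimates of this kind for Jacobi matrices see \cite{KKr}.

\begin{lemma}\label{Lap}
If $q\in\cQ$ and $|h(q)|\le1$, then $|q|$ and $|u|$ are $O(|h(q)|)$.
\end{lemma}

A normalized polynomial $P$ is determined by the $p-1$ numbers
$$
X_n(P)=(-1)^{p-n}P(-2\cos\kappa_n)-2,
$$
which can be prescribed arbitrarily. Its coefficients are affine functions of
them.

\begin{lemma}\label{Lpol}
If $\xi$ is small and $0\le X_n(P)\le\xi$ for all $n$, then $P$ is admissible
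and $h_n(P)^2=X_n(P)+O(\xi^2)$.
\end{lemma}

Let $f:\R^d\to\R^d$ be continuous and $\gamma>0$. We say that $f$
\emph{omits} $\sigma$ with margin $\gamma$ if $|f-\sigma|\ge\gamma$
everywhere. We say that $f$ \emph{attains} $\sigma$ with margin $\gamma$ on a
bounded open set $\Omega$ if $|f-\sigma|\ge\gamma$ on $\partial\Omega$ and the
Brouwer degree $\deg(f,\Omega,\sigma)$ is nonzero.

We use the following consequence of the product formula and the homotopy
invariance of the degree. Let $\Omega=\prod\Omega_i$ and
$\deg(f_i,\Omega_i,0)\ne0$ for all $i$. Let $\Psi=(\Psi_i)$ be continuous on
$\overline\Omega$, and suppose that the segment from $f_i(x_i)$ to $\Psi_i(x)$
avoids $0$ whenever $x_i\in\partial\Omega_i$. Then $\deg(\Psi,\Omega,0)\ne0$.
We call this the \emph{comparison principle}. If $\Omega_i$ is an interval,
it is enough that $\Psi_i$ has opposite signs on the two corresponding faces.

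Put $k=\lfloor(p-1)/2\rfloor$ until the end of Sect.~4. We identify an odd
function $\theta:\Z_p\to\R$ with $(\theta_1,\dots,\theta_k)\in\R^k$. Let
$r:\Z_p\to\R$ be even, with $r_0=0$. The partial derivatives of \eqref{F} with
respect to $\theta_1,\dots,\theta_k$ are
\begin{equation}\label{dF}
\partial_nF=-r_n\Im\big(e^{i\theta_n}\overline{W_n}\big),\qquad
W_n=\sum_{a+b=n}r_ar_be^{i(\theta_a+\theta_b)}.
\end{equation}
The same formula extends $\partial_nF$ to an odd function of $n\in\Z_p$. We now
pass from the model problem to the exact one. The exponents below are chosen
for convenience.

\begin{lemma}\label{Ltr}
Let $\delta$ be small and $\ve=\delta^{100}$. Let $\delta^{28}\le r_n\le1$ for
$n\ne0$, and let $s:\Z_p\to\R$ be odd. Put
\begin{equation}\label{hs}
h_n^*=p\ve r_n-\frac{p\ve^2s_n}{2r_n\sin\kappa_n},\qquad n=1,\dots,p-1,
\end{equation}
and let $|h-h^*|\le\delta^{260}$. Then

\noindent
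i) if $h=h(q)$, then $|q|=O(\ve)$, and $\nabla F(r,\cdot)$ does not omit $s$
with margin $\delta^{57}$;

\noindent
ii) if $\nabla F(r,\cdot)$ attains $s$ with margin $\delta^{57}$ on some set
$\Omega$, then $h\in\cH_p$.
\end{lemma}

\begin{proof}
Let $\rho$ be even with $\rho_0=0$ and $|\rho-r|\le\delta^{60}$. Let $\theta$
be odd, and define $q$ by $\hat u_n=\ve\rho_ne^{i\theta_n}$. Then
$w_n=\ve^2(W_n+O(\delta^{60}))$. For $\zeta=O(\ve^2)$ we have
$$
|\hat u_n+\zeta|=\ve\rho_n+\Re(e^{-i\theta_n}\zeta)+O(\ve^3\delta^{-28}).
$$
Hence \eqref{as} and \eqref{dF} give
$$
h_n(q)=p\ve\rho_n-\frac{p\ve^2\,\partial_nF(r,\theta)}{2r_n\sin\kappa_n}
+O(\ve^2\delta^{60}).
$$
Put $e_n=h_n(q)-h_n$. Since $\delta^{260}=\ve^2\delta^{60}$, we obtain
\begin{align}
\frac{e_n+e_{p-n}}{2p\ve}&=\rho_n-r_n+O(\ve),&&1\le n\le p/2,\label{e1}\\
\frac{r_n\sin\kappa_n}{p\ve^2}(e_{p-n}-e_n)
&=\partial_nF(r,\theta)-s_n+O(\delta^{60}),&&1\le n\le k.\label{e2}
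\end{align}
Under the assumption of ii), the comparison principle on
$\{|\rho-r|<\delta^{60}\}\times\Omega$ shows that these $p-1$ functions have a
common zero. At this zero $h(q)=h$.

Conversely, let $h=h(q)$ for some $q\in\cQ$. The heights are nonnegative and
$h_n+h_{p-n}\le3p\ve$. So $|q|,|u|=O(\ve)$ by Lemma \ref{Lap}. Then \eqref{as}
gives $h_n=p|\hat u_n|+O(\ve^2)$. Averaging over $n$ and $p-n$, we find that
$\rho_n:=|\hat u_n|/\ve=r_n+O(\ve)$. For even $p$ we may assume that
$\hat u_{p/2}\ge0$, because a shift of $q$ by one site changes the sign of this
coefficient and preserves $h$. Thus $q$ has the form considered above, with
$e=0$. By \eqref{e2}, $|\nabla F(r,\theta)-s|=O(\delta^{60})<\delta^{57}$.
\end{proof}

\section{Simulation of gradient mappings}

Every nonzero odd real trigonometric polynomial on $\R^d$ is a finite sum
\begin{equation}\label{G}
G(x)=\sum_jc_j\sin(m_j\cdot x),\qquad m_j\in\Z^d\setminus\{0\},\quad c_j>0 .
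\end{equation}
We call $N=d+\sum_j\|m_j\|_1$ the \emph{size} of $G$.

\begin{theorem}\label{TS}
There is $C$ with the following property. Let $G$ have size $N$, let
$0<\gamma\le c_j\le1$ for all $j$, and let $p\ge N^C$ and
$0<\delta\le\gamma p^{-C}$. Then there is an injective affine mapping
$\sigma\mapsto h^*(\sigma)$ from $\R^d$ to $\R^{p-1}$ such that, whenever
$|h-h^*(\sigma)|\le\delta^{260}$,

\noindent
i) if $\nabla G$ omits $\sigma$ with margin $\gamma$, then $h\notin\cH_p$;

\noindent
ii) if $\nabla G$ attains $\sigma$ with margin $\gamma$ on a set
$\Omega\subset(-2\pi,2\pi)^d$, then $h\in\cH_p$.

\noindent
The vector $h^*(\sigma)$ has the form \eqref{hs}, with $|s|\le1$ for
$|\sigma|\le1$. It is computed from $\delta,\sigma,c_j,\sin\kappa_n$ by a list
of arithmetic operations that can be written down in time polynomial in $p$.
\end{theorem}

Note that the lower bound for $p$ does not depend on $\gamma$. To place the
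frequencies we use a Freiman isomorphism. The following standard lemma is
proved in the Appendix.

\begin{lemma}\label{Lemb}
For a finite set $S\subset\Z^D$ one can find in polynomial time a homomorphism
$\psi:\Z^D\to\Z$ that does not vanish on any nonzero sum of at most four
elements of $S$ and satisfies $|\psi(v)|\le(\#S+1)^4\|v\|_1$.
\end{lemma}

\noindent
{\bf Proof of Theorem \ref{TS}.}
\emph{Step 1. The set of frequencies.}
Consider a lattice with the basis $\ba_1,\dots,\ba_d,\ff,\bg$ and one more
vector $\bo_j$ for each term of \eqref{G}. Let
$$
S_0=\{\pm\ba_i,\ \pm3\ba_i\ (1\le i\le d),\ \pm\ff,\ \pm\bg\}.
$$
For each $j$ we construct a closed walk with steps in $S_0$, called a
\emph{ring}. Put $\ell=4\|m_j\|_1$. Make a list of $\ell$ vectors by writing,
for each $i$, the four vectors $\ba_i,\ba_i,\ba_i,-3\ba_i$, multiplied by the
sign of $m_{j,i}$, exactly $|m_{j,i}|$ times. The sum of the list is zero.
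Start at $\bo_j$ and go around a square, making $\ell$ steps $\ff$, then $\ell$
steps $\bg$, then $\ell$ steps $-\ff$, then $\ell$ steps $-\bg$. After every
fourth of these steps insert the next vector of the list. We obtain distinct
vertices $v_0=\bo_j,v_1,\dots,v_{M-1}$, with $v_M=v_0$ and $M=20\|m_j\|_1$.

Two vertices of a ring differ by an element of $S_0$ only if they are
consecutive. To see this, project the ring to the $(\ff,\bg)$-plane. Over each
lattice point of the boundary of the square there lie either one vertex or two
consecutive vertices. This settles the differences $\pm\ba_i,\pm3\ba_i$. If the
difference is $\pm\ff$ or $\pm\bg$, then the two vertices lie over neighbouring
points of the boundary. At most one of these points carries an inserted step.
That step is nonzero, so it cannot lie between our two vertices.

Let $S$ consist of $S_0$, the vertices of all rings, and their negatives. Then
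$\#S\le44N$. Up to order and a common sign, the only triples in $S$ with zero
sum are
\begin{equation}\label{tri}
(v_{l-1},\ v_l-v_{l-1},\ -v_l),
\end{equation}
one for each edge of each ring. Indeed, three elements of $S_0$ cannot have
zero sum, since each has an odd sum of coordinates. In the remaining case the
$\bo_j$-coordinates show that the triple contains $v$ and $-v'$, where $v,v'$
lie on one ring, and an element of $S_0$.

Let $\Lambda=C_0N^3$, with a large absolute integer $C_0$. Take $\psi$ from
Lemma \ref{Lemb}. Since $p\ge N^C$, we have $p>4\Lambda\max_S|\psi|$. We
identify $v\in S$ with $\Lambda\psi(v)\in\Z_p$. This creates no new triples
with zero sum, and distinct points of $S\cup\{0\}$ are at distance at least
$\Lambda$ on the cycle $\Z_p$.

\medskip\noindent
\emph{Step 2. The amplitudes.}
On the $j$-th ring put $\chi(v_0)=\delta^3$ and $\chi(v_{M-1})=\delta^3c_j$.
Extend $\chi$ to an even function on $S$, equal to $1$ at all other points.
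Define
$$
r_0=0,\qquad r_{\pm1}=1,\qquad r_n=\delta^{16}\chi(n)\quad(n\in S),\qquad
r_n=\delta^{28}\quad\text{otherwise}.
$$
Since $c_j\ge\delta$, we have $r_n\ge\delta^{28}$ for all $n\ne0$. Introduce
the following linear forms in the odd function $\theta$:
$$
x_i=3\theta(\ba_i)-\theta(3\ba_i),\qquad
\alpha_e=\theta(v_{l-1})+\theta(v_l-v_{l-1})-\theta(v_l),\qquad
\beta_n=\theta_{n+1}-\theta_n-\theta_1 .
$$
Here $e=(v_{l-1},v_l)$ is an edge of a ring and $n\in\Z_p$. Put
$K_e=\chi(v_{l-1})\chi(v_l)$.

In \eqref{F} we separate the triples that lie in $S$ and the triples that
contain $1$ or $-1$. In each remaining triple the product of the amplitudes is
at most $\delta^{16+16+28}$. By \eqref{tri},
\begin{equation}\label{dec}
F=2\delta^{48}\sum_eK_e\cos\alpha_e+\sum_{n\in\Z_p}J_n\cos\beta_n+E,
\qquad \nabla E=O(\delta^{60}),
\end{equation}
where $J_1=J_{-2}=r_2/2$, and $J_n=r_nr_{n+1}$ for all other $n$. The forms
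$\beta_0,\beta_{-1}$ vanish identically, and $J_n\ge\delta^{56}$ for
$n\ne0,-1$.

Call an edge \emph{regular} unless it is the last edge $(v_{M-1},v_0)$ of its
ring. For regular edges put $y_e=\alpha_e+\pi/2$, and let $Y_j$ be the sum of
the $y_e$ over the $j$-th ring. The sum of all $\alpha_e$ over this ring equals
$m_j\cdot x$, and $M$ is divisible by $4$. So on the last edge
$\alpha_e\equiv m_j\cdot x-Y_j-\pi/2\pmod{2\pi}$. Therefore
\begin{equation}\label{core}
\sum_eK_e\cos\alpha_e=\sum_{e\ \rm regular}K_e\sin y_e
+\delta^6\sum_jc_j\sin(m_j\cdot x-Y_j).
\end{equation}
On the regular edges of the $j$-th ring, $K_e\ge\delta^3c_j\ge\delta^4$.

Define $s=s(\sigma)$ by the identity of linear forms
\begin{equation}\label{s}
\sum_{n=1}^ks_n\theta_n=2\delta^{48}\Big(\delta^6\,\sigma\cdot x
+(1-\delta^2)\sum_{e\ \rm regular}K_e\alpha_e\Big),
\end{equation}
and define $h^*(\sigma)$ by \eqref{hs}. This mapping is affine. It is injective
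because the forms $x_i$ are linearly independent. The last two assertions of
the theorem follow from the construction. By Lemma \ref{Ltr}, it remains to
show that $\nabla F$ omits $s$ in case i), and attains $s$ in case ii), with
margin $\delta^{57}$.

\medskip\noindent
\emph{Step 3. Coordinates.}
For each $\xi=(x,y)$ we construct an odd function $\theta^0(\xi)$ at which
$x_i,y_e$ take the given values. Put $\theta^0=0$ at $\ba_i,\ff,\bg,\bo_j$, and
$\theta^0(3\ba_i)=-x_i$. The values at $v_1,\dots,v_{M-1}$ are then determined
successively by the $y_e$. Extend $\theta^0$ to $S$ by oddness. Next put
$\theta^0_{n\pm1}=\theta^0_n$ for $n\in S$, and $\theta^0_n=0$ for
$n=0,\pm1,\pm2$. Between these blocks interpolate linearly along the cycle.

The function $\theta^0(\xi)$ is odd and depends affinely on $\xi$, with
coefficients $O(1)$. Put
$\beta_n^0=\beta_n(\theta^0)=\theta_{n+1}^0-\theta_n^0$. This quantity vanishes
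inside the blocks. Hence
\begin{equation}\label{weak}
\beta_n^0\equiv0\quad\text{unless}\quad J_n=\delta^{56}.
\end{equation}
If $|\xi|\le2\pi$, then $|\theta^0|\le300N$, and for $C_0$ large enough
\begin{equation}\label{b0}
\|\beta^0\|_2^2\le\frac{45N(600N)^2}{\Lambda-3}\le\frac1{100}.
\end{equation}

Let $V$ be the space of odd functions $\varphi$ on which all $x_i$, and all
$\alpha_e$ with $e$ regular, vanish. Since
$\sum_n\beta_n(\varphi)=-p\varphi_1$, we have
$|\varphi|\le p\,|\beta(\varphi)|$. Thus $\|\beta(\varphi)\|_2$ is a Euclidean
norm on $V$, and we use orthonormal coordinates for it. The mapping
$(\xi,\varphi)\mapsto\theta=\theta^0(\xi)+\varphi$ is an affine bijection onto
$\R^k$, and its linear part $T$ has norm $O(1)$. Put
$$
\Phi(\xi,\varphi)=F(r,\theta)-\sum_{n=1}^ks_n\theta_n,\qquad\text{so that}\quad
\nabla\Phi=T^{t}(\nabla F-s).
$$

By \eqref{weak}, the derivatives of $\sum J_n\cos\beta_n$ with respect to $\xi$
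are $O(\delta^{56})$. So \eqref{dec}--\eqref{s} give, for all $\xi$ and
$\varphi$,
\begin{align}
\partial\Phi/\partial y_e&=2\delta^{48}K_e\big(\cos y_e-1+\delta^2+O(\delta^3)\big),
\label{dy}\\
\nabla_x\Phi&=2\delta^{54}\Big(\sum_jc_jm_j\cos(m_j\cdot x-Y_j)-\sigma
+O(\delta^2)\Big).\label{dx}
\end{align}
The expressions \eqref{core} and \eqref{s} do not depend on $\varphi$. Let
$|\xi|\le2\pi$ and $\|\beta(\varphi)\|_2=1$. For $|t|\le1$ and real $t_0$ we
have $t\sin(t_0+t)\ge0.8\,t^2-|t_0||t|$. Using \eqref{weak} and \eqref{b0}, we
obtain
\begin{align}
\varphi\cdot\nabla_\varphi\Phi
&=-\sum_nJ_n\beta_n(\varphi)\sin\big(\beta_n^0+\beta_n(\varphi)\big)
+O(\delta^{60})\notag\\
&\le-(0.8-0.1)\,\delta^{56}+O(\delta^{60})\le-\tfrac12\delta^{56}.\label{dv}
\end{align}

\noindent
\emph{Step 4. Proof of i).}
Suppose that $|\nabla F-s|<\delta^{57}$ at some point. There
$\nabla\Phi=O(\delta^{57})$. By \eqref{dy}, $1-\cos y_e=\delta^2+O(\delta^3)$,
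so $y_e=O(\delta)$ modulo $2\pi$. Then \eqref{dx} gives
$|\nabla G(x)-\sigma|=O(\delta)<\gamma$. This contradicts the assumption.

\medskip\noindent
\emph{Step 5. Proof of ii).}
Consider the domain
$$
x\in\Omega,\qquad 0<y_e<2\delta\quad(e\ \text{regular}),\qquad
\|\beta(\varphi)\|_2<1 .
$$
On its closure the bracket in \eqref{dx} equals
$\nabla G(x)-\sigma+O(\delta)$, and the error is less than $\gamma/2$. The
bracket in \eqref{dy} equals $\delta^2+O(\delta^3)$ at $y_e=0$, and
$-\delta^2+O(\delta^3)$ at $y_e=2\delta$. By \eqref{dv}, on the unit sphere of
$V$ the segment from $-\varphi$ to $\nabla_\varphi\Phi$ avoids $0$. By the
comparison principle, $\nabla\Phi$ has nonzero degree on this domain. The same
three estimates give $|\nabla\Phi|\ge\delta^{56}/(2p)$ on its boundary.
Returning to the variable $\theta$, we see that $\nabla F$ attains $s$ with
margin $\delta^{57}$. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

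We first restate the conclusion of Theorem \ref{TS} in terms of polynomials.

\begin{lemma}\label{LP}
In Theorem \ref{TS} let $|\sigma|\le1$ and $\ve=\delta^{100}$. Let $P$ be a
normalized polynomial with
\begin{equation}\label{XP}
|X_n(P)-h_n^*(\sigma)^2|\le\ve^4,\qquad n=1,\dots,p-1 .
\end{equation}
Then $P$ is admissible and all its heights are positive. Moreover,
$P\notin\cL_p$ in case i), and $P\in\cL_p$ in case ii).
\end{lemma}

\begin{proof}
By \eqref{hs}, $\ve\delta^{28}\le h_n^*\le2p\ve$. Lemma \ref{Lpol} shows that $P$
is admissible and that $h_n(P)^2=(h_n^*)^2+O(\ve^4)$. Thus
$|h(P)-h^*|=O(\delta^{272})\le\delta^{260}$. An admissible polynomial is
determined by its heights, so $P\in\cL_p$ if and only if $h(P)\in\cH_p$.
\end{proof}

Next we build a gradient mapping that tests a polynomial inequality. Let
$a(X,Z)$ be a real polynomial in $X\in\R^m$ and $Z\in\R^l$, where $m$ or $l$
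may be zero. Assume that $a(-X,Z)=a(X,Z)$ and that $a\ge0$ on the cube
$[-1,1]^{m+l}$. Let $A\ge1$ bound both $a$ and its Lipschitz constant on this
cube. For $0<\eta\le1$ put
$$
b=\frac\eta{8A},\qquad \omega=\frac b{4A},\qquad
\gamma_0=\frac{\omega\eta}4,\qquad
a^*(Z)=\max_{X\in\{\pm1\}^m}a(X,Z),
$$
$$
G(x,z,y)=\sum_{i=1}^m\sin x_i+\sum_{i=1}^l\sin z_i
+\omega\,a(\sin x,\cos z)\sin y,\qquad \sigma(Z)=(0,Z,\omega).
$$
Here $\sin x$ and $\cos z$ are taken componentwise. The function $G$ is odd,
and it has the form \eqref{G} with $c_j\le1$. We apply Theorem \ref{TS} to it
with $\gamma=\min(\gamma_0,\min_jc_j)$.

\begin{lemma}\label{Ltest}
i) If $|Z|\le1/2$ and $a^*(Z)\ge1+\eta$, then $\nabla G$ attains $\sigma(Z)$
with margin $\gamma_0$ on a subset of $(-\pi,\pi)^{m+l+1}$.

\noindent
ii) If $\nabla G$ does not omit $\sigma(Z)$ with margin $\gamma_0$, then
$a^*(Z')>1-\eta/2$ for some $Z'$ with $|Z'|\le1$ and $|Z'-Z|<b$. If also
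$|Z|\le1$, then $a^*(Z)>1-\eta$.
\end{lemma}

\begin{proof}
The derivatives of $G$ in $x_i$ and $z_i$ differ from $\cos x_i$ and $\cos z_i$
by at most $b/4$. Also $\partial_yG=\omega a\cos y$ and $\gamma_0\le b/4$.

i) Let $X$ realize the maximum. Let $x_i$ range over the interval around
$X_i\pi/2$ on which $|\cos x_i|<b$. Let $z_i$ range over the interval in
$(0,\pi)$ on which $|\cos z_i-Z_i|<b$, and let $0<y<\pi/2$. On this box
$a(\sin x,\cos z)\ge1+\eta/2$. Hence each component of $\nabla G-\sigma(Z)$ has
opposite signs, and modulus at least $\gamma_0$, on the two corresponding
faces.

ii) At a point where $|\nabla G-\sigma(Z)|<\gamma_0$ we have $|\cos x|<b$,
$|\cos z-Z|<b$ and $a(\sin x,\cos z)>1-\eta/4$. Take $Z'=\cos z$ and replace
each $\sin x_i$ by its sign. This changes $a$ by at most $Ab=\eta/8$. If
$|Z|\le1$, then replacing $Z'$ by $Z$ also changes $a$ by at most $\eta/8$.
\end{proof}

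\noindent
{\bf Proof of Theorem \ref{T2}.}
i) After a dilation, $K\subset[-\frac12,\frac12]^l$. Choose $b_0>0$ such that
the $2b_0$-neighbourhood of $K$ lies in $U$. By the Weierstrass theorem there
is a polynomial $a(Z)$, nonnegative on $[-1,1]^l$, with $a\ge2$ on $K$ and
$a\le1/4$ at the points of the cube whose distance from $K$ is at least $b_0$.
Apply Lemma \ref{Ltest} with $m=0$, with its parameter $\eta$ equal to $1$, and
with $A$ so large that $b<b_0$. By Theorem \ref{TS}, the mapping
$\mathcal A(Z)=h^*(\sigma(Z))$ satisfies
$K\subset\mathcal A^{-1}(\cH_p)\subset U$. By Lemma \ref{Ltr}, all the
potentials in question are $O(\delta^{100})$, and $\delta$ can be taken
arbitrarily small.

ii) Take $l=1$, the variables $X_0,\dots,X_m$, and
$$
a(X,Z)=1+\eta-\frac14\Big(Z-X_0\sum_{i=1}^m2^{-i-1}X_i\Big)^2,\qquad
\eta=\tfrac12\,4^{-m-2}.
$$
The size of $G$ is at most $Cm^2$, so we can take $m=\lfloor p^{c_1}\rfloor$
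with an absolute $c_1>0$. The $2^m$ points $\sum\pm2^{-i-1}$ lie in
$(-\frac12,\frac12)$ and have spacing $2^{-m}$. At these points $a^*=1+\eta$,
and at the midpoints between them $a^*=1-\eta$.

Define $P_Z$ by $X_n(P_Z)=h_n^*(\sigma(Z))^2$. Its coefficients have degree at
most two in $Z$. By Lemmas \ref{LP} and \ref{Ltest}, $P_Z\in\cL_p$ at the $2^m$
points and $P_Z\notin\cL_p$ at the midpoints. Consider the $2^m-1$ disjoint
closed intervals joining each midpoint to the preceding point. On each of them
some $f_i(P_Z)$ has nonconstant sign, so it has a zero there and is not
identically zero. Hence $2\sum\deg f_i\ge2^m-1$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T3} i), ii).}
We reduce from the NP-complete problem Max-Cut \cite{GJ}: given a graph on
$\{1,\dots,m\}$ with the edge set $\mathcal E$, and $1\le\nu\le\#\mathcal E$,
decide whether some cut has at least $\nu$ edges. Take $l=0$ and
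$$
a(X)=\frac1{2\nu-1}\sum_{\{i,j\}\in\mathcal E}(1-X_iX_j),\qquad
\eta=\frac1{2\nu},\qquad A=2\,\#\mathcal E .
$$
Then $a^*\ge1+\eta$ if the answer is yes, and $a^*\le1-\eta$ otherwise. The size
of $G$ and the number $1/\gamma$ are polynomial in $m$. Choose $p\ge1/\gamma$
polynomial in $m$ as in Theorem \ref{TS}, and $\delta=p^{-C_1}$, where $C_1\ge B$
is a large fixed integer. By Lemma \ref{Ltest} and Theorem \ref{TS}, the
$\delta^{260}$-neighbourhood of $h^*$ lies in $\cH_p$ if the answer is yes, and
does not meet $\cH_p$ otherwise. Rounding $h^*$ to multiples of $\delta^{261}$
proves i) with $B'=261C_1$.

(a) A rational $P$ satisfying \eqref{XP}, even with $\ve^4/2$ on the right, is
found by interpolation in polynomial time. Apply Lemma \ref{LP}.

(b) For this $P$, the zeros $\mu_1,\dots,\mu_p$ of $P-2$ are real and have sum
zero. Replace them by multiples $\tilde\mu_j$ of $\ve^5$ with sum zero and
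$|\tilde\mu_j-\mu_j|\le p\ve^5$. Put $\tilde P=2+\prod(\lambda-\tilde\mu_j)$. Let
$I$ be the convex hull of $P^{-1}([-2,2])$. We have $|P|\le3$ on $I$. By the
proof of Lemma \ref{Lpol}, $I$ contains $\pm2\cos\frac\pi{2p}$, and hence all
the points $-2\cos\kappa_n$. By Markov's inequality, removing a factor
$\lambda-\mu_j$ from a polynomial of degree at most $p$ multiplies its maximum
modulus on $I$ by at most $p^2$. Expanding the product, we obtain
$$
\max_I|\tilde P-P|\le5\big((1+p^3\ve^5)^p-1\big)=O(\ve^5).
$$
So $\tilde P$ satisfies \eqref{XP}. By Lemma \ref{LP}, the $\tilde\mu_j$ are the
periodic eigenvalues for some $q\in\cQ$ exactly when the answer is yes.

(c) The set $\Sigma=P^{-1}([-2,2])$ has logarithmic capacity $1$, and all its
$p-1$ gaps are open. By (a), it suffices to show that $P\in\cL_p$ whenever
$\Sigma$ is the spectrum for some bounded potential. Let $J$ be the restriction
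of that operator to a half-line. Its essential spectrum lies in $\Sigma$. It
has capacity at least $1$, because the off-diagonal entries of $J$ equal $1$. A
proper closed subset of $\Sigma$ has capacity less than $1$. Hence
$\sigma_{\rm ess}(J)=\Sigma$, and $J$ is regular, that is, the geometric means
of its off-diagonal entries tend to the capacity of $\Sigma$.

Simon \cite{Si} proved the following. If $\Sigma$ is the spectrum of a periodic
Jacobi matrix with all gaps open, and $J$ is regular with
$\sigma_{\rm ess}(J)=\Sigma$, then the distances from the shifts of $J$ to the
isospectral torus of $\Sigma$ tend to zero in the Ces\`aro sense. Here the
distance metrizes entrywise convergence. The torus is compact and consists of
the $p$-periodic Jacobi matrices with the Lyapunov function $P$. One of them is
therefore an entrywise limit of shifts of $J$. Its off-diagonal entries equal
$1$, so $P\in\cL_p$. \qed

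\medskip\noindent
{\bf Proof of Theorem \ref{T3} iii).}
The problem belongs to $\exists\R$: introduce variables for $q$, for the gates
of the circuits, and for the coefficients of the partial products of the
transfer matrices.

For hardness, put $\tau_M=2^{-2^M}$. This number is obtained from $1/2$ by $M$
squarings. We use effective quantifier elimination
\cite[Theorem 14.16]{BPR} in the following form. A set defined by an
existential formula of length $n$, with integer polynomials of bounded degree,
is also defined by sign conditions on integer polynomials whose degrees and
coefficient bit lengths are at most $2^{n^C}$. In particular, if such a subset
of $\R$ has a positive minimum, then this minimum is at least $\tau_M$ with $M$
polynomial in $n$; see also \cite{JPT}. Below, $M_1,M_2,M_3$ are suitable fixed
polynomials in the length of the input.

It is $\exists\R$-hard to decide whether a system $f_1=\dots=f_t=0$ of quadratic
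integer equations has a real solution, even if all its real solutions are known
to lie in $[-\frac12,\frac12]^d$. This follows from the problem ETR-INV of
\cite{AAM}, whose variables range over $[\frac12,2]$, by adding slack variables
and scaling. Put
$$
g(x)=\frac1A\sum_if_i(\cos x)^2,\qquad G(x,y)=(1-g(x))\sin y,
$$
where $A$ is twice the sum of the moduli of the coefficients of $\sum f_i^2$.
Then $0\le g\le1/2$, and $G$ has the form \eqref{G} with polynomial size and
$1/(16A)\le c_j\le1$. Choose $\mu=\tau_{M_1}<1/(100d)$ such that $g\ge2\mu$ on
the boundary of $[0,\pi]^d$, and $g\ge2\mu$ everywhere if the system has no
solution. Put
$$
\sigma^0=(0,\dots,0,1-\mu),\qquad
\sigma=\sigma^0+(\tau_{M_2},\tau_{2M_2},\dots,\tau_{(d+1)M_2}).
$$

We choose $M_2$ so that $|\sigma-\sigma^0|\le\mu^3$ and $\sigma$ is a regular
value of $\nabla G$. This is the usual witness argument, cf.\ \cite{BCSS}. By
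Sard's theorem the critical values form a set without interior. After
translation by $-\sigma^0$, each of them is thus a zero of a nonzero integer
polynomial $Q$ whose degree and bit length are less than $2^{M_2-1}$. The
polynomial $Q(z,z^{2^{M_2}},z^{2^{2M_2}},\dots)$ in one variable has the same
nonzero coefficients as $Q$. By Cauchy's bound it does not vanish at
$z=\tau_{M_2}$. So $\sigma$ is regular.

If the system has no solution, then $\partial_yG\le1-2\mu$ everywhere. Hence
$\nabla G$ omits $\sigma$ with margin $\mu$.

Suppose now that $g(x^0)=0$ for some $x^0\in[0,\pi]^d$. The function
$G-(1-\mu)y$ is nonpositive on the boundary of $[0,\pi]^d\times[0,\pi/2]$, and
it is at least $\mu^2/2$ at $(x^0,\mu)$. Therefore $G(\xi)-\sigma\cdot\xi$ has
its maximum over this box at an interior point $\xi^0$, where
$\nabla G(\xi^0)=\sigma$. Consider the values of $\|G''(\xi)e\|_2$ for
$\nabla G(\xi)=\sigma$ and $\|e\|_2=1$. They form a compact set of positive
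numbers. This set is defined by an existential formula of polynomial length, in
which the sines, the cosines and the successive squares defining $\sigma$ are
variables. Its minimum is thus at least $\tau=\tau_{M_3}$, and we may take
$M_3$ larger if necessary. The third derivatives of $G$ are polynomially
bounded. So on the sphere $\|\xi-\xi^0\|_2=\tau^2$ we have
$$
\|G''(\xi^0)(\xi-\xi^0)\|_2\ge\tau^3,\qquad
\|\nabla G(\xi)-\sigma-G''(\xi^0)(\xi-\xi^0)\|_2\le\tau^3/2 .
$$
Hence $\nabla G$ attains $\sigma$ with margin $\tau^4$ on the enclosed ball.

Apply Theorem \ref{TS} with $\gamma=\tau^4\le\min(\mu,1/(16A))$, with $p$
polynomial in the input, and with $\delta=\gamma p^{-C}$ for an integer $C$. The
coefficients of the polynomial with $X_n=h_n^*(\sigma)^2$ are obtained from
$\delta,\sigma,c_j$ and $e^{i\pi/p}$ by polynomially many arithmetic operations.
Newton's method for $z^p=-1$ converges quadratically. So a circuit of
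polynomial size approximates $e^{i\pi/p}$ within $\tau_M$, for any prescribed
polynomial $M$. In this way we obtain circuits for a rational $P$ satisfying
\eqref{XP}. By Lemma \ref{LP}, $P\in\cL_p$ if and only if the system is
solvable. \qed

\section{Proof of Theorem \ref{T4}}

\noindent
{\bf i) Odd potentials.}
Let $p=2k$. The potential $q$ is odd exactly when $u$ is even, that is, when
$\hat u_n=\hat u_{-n}$ is real. In this case $\Delta(\cdot,q)$ is even, see
\cite{KKu}, so $h_{p-n}=h_n$. The estimate \eqref{as} becomes
\begin{equation}\label{odd}
h_n(q)=p\Big(\hat u_n^2+\frac{w_n^2}{4\sin^2\kappa_n}\Big)^{1/2}+O(|u|^3).
\end{equation}

We reduce from the NP-complete problem Set Splitting \cite{GJ}: given a family
of three-element sets $T\subset\{1,\dots,m\}$, decide whether there are signs
$X_i=\pm1$ that are not constant on any $T$. In the lattice with the basis
$\ba_i,\ff,\bo_T$ let $S$ consist of the vectors
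$$
\pm\ba_i,\qquad\pm(2\ba_i+\ff),\qquad\pm\bo_T,\qquad
\pm(\bo_T+2\ba_i)\quad(i\in T).
$$
Call $\pm(\bo_T+\ba_i)$ with $i\in T$, and $\pm(\bo_T-\ff)$, the \emph{test}
frequencies. They are sums of two elements of $S$ and do not lie in
$S\cup\{0\}$. Map the lattice to $\Z_p$ by Lemma \ref{Lemb}, with an even
$p>4\max_S|\psi|$ of polynomial size. This creates no new relations among at
most four elements of $S$.

For an even function $\nu:S\to\{\pm1\}$ put
$W_n(\nu)=\sum\nu(a)\nu(b)$, where the sum is over $a,b\in S$ with $a+b=n$. Then
$|W_n|\le\#S$, and listing the representations gives
\begin{gather*}
W_{\bo_T+\ba_i}=2\nu(\ba_i)\big(\nu(\bo_T)+\nu(\bo_T+2\ba_i)\big)\in\{0,\pm4\},\\
W_{\bo_T-\ff}=2\sum_{i\in T}\nu(\bo_T+2\ba_i)\,\nu(2\ba_i+\ff)\in\{\pm2,\pm6\}.
\end{gather*}
Thus $|W_n|<4$ at all test frequencies if and only if
$\nu(\bo_T+2\ba_i)=-\nu(\bo_T)$ for all $i\in T$ and the signs
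$X_i=\nu(2\ba_i+\ff)$ split every $T$. In that case $|W_n|\le2$ at these
frequencies.

Put $c_n=3$ at the test frequencies, and $c_n=\#S+1$ at the other $n\notin S$.
Let $\delta=p^{-C_1}$ with $C_1\ge B$ a large integer, and let $\ve=\delta^2$.
For $1\le n\le k$ define
$$
h_n^*=p\ve\quad(n\in S),\qquad
h_n^*=\frac{p\ve^2c_n}{2\sin\kappa_n}\quad(n\notin S).
$$
Let $|h-h^*|\le\ve^3$. We claim that $h$ is realized by an odd potential if and
only if a splitting exists. After rounding $h^*$, this proves i).

Let $h$ be realized by an odd $q$. Lemma \ref{Lap} gives $|u|=O(\ve)$. By
\eqref{odd}, $\hat u_n=\ve\nu(n)+O(\ve^2)$ on $S$ for some signs $\nu$, and
$\hat u_n=O(\ve^2)$ outside $S$. Thus $w_n=\ve^2W_n(\nu)+O(\ve^3)$. Using
\eqref{odd} again, we get $|W_n(\nu)|\le3+O(\ve)<4$ at the test frequencies. So a
splitting exists.

Conversely, a splitting gives $\nu$ with $|W_n(\nu)|\le c_n-1$ for all
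$n\notin S$, $1\le n\le k$. Consider the odd potentials with
$$
\hat u_n=\ve\nu(n)t_n,\quad|t_n-1|\le\delta\quad(n\in S);\qquad
\hat u_n=\frac{\ve^2t_n}{2\sin\kappa_n},\quad0\le t_n\le c_n+1\quad(n\notin S).
$$
For them $w_n=\ve^2(W_n(\nu)+O(\delta))$. By \eqref{odd}, $h_n(q)-h_n$ is a
positive multiple of $t_n-1+O(\delta^2)$ for $n\in S$, and a positive multiple
of $(t_n^2+W_n(\nu)^2)^{1/2}-c_n+O(\delta)$ for $n\notin S$. Each of these
functions has opposite signs on the two corresponding faces of the box. By the
comparison principle they have a common zero. \qed

\medskip\noindent
{\bf ii) Finite matrices.}
The following problem is NP-complete \cite{YHL}: given integers
$e_1,\dots,e_m\in[2,2m]$ with sum $m(m+1)$, decide whether there are
permutations $\pi_1,\pi_2$ of $\{1,\dots,m\}$ with $\pi_1(i)+\pi_2(i)=e_i$. Put
$d_i=e_i-1$. The answer is yes if and only if $\{1,\dots,2m\}$ can be split into
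pairs $a_i<b_i$ with
\begin{equation}\label{pair}
b_i-a_i\ge d_i,\qquad i=1,\dots,m .
\end{equation}
Indeed, $\sum(b_i-a_i)\le m^2=\sum d_i$, with equality only if all $a_i\le m$.
The correspondence is $a_i=m+1-\pi_1(i)$, $b_i=m+\pi_2(i)$.

Let $J(q)$ be the $2m\times2m$ matrix in question, with the diagonal $q$. Put
$T=(4m)^{8m}$ and $\eta_i=T^{3/2-d_i}$. These numbers are rational and have
polynomial bit length. We show that the $2m$ numbers $iT\pm\eta_i$ are the
eigenvalues of some $J(q)$ if and only if \eqref{pair} can be satisfied.

Fix any splitting into pairs. Let $\Pi$ be the box of those $q$ for which
$|q_j-iT|\le T/8$ whenever $j\in\{a_i,b_i\}$. For $q\in\Pi$ the matrix $J(q)$ has
exactly two eigenvalues $\lambda_i^-<\lambda_i^+$ in the interval
$|\lambda-iT|\le T/4$. Delete the rows and columns $a_i,b_i$. The eigenvalues of
the remaining matrix are at a distance between $T/2$ and $2mT$ from each
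$\lambda$ in this interval. Write the Schur complement of this part of
$J(q)-\lambda$ as $M_i(\lambda)-\lambda$. The symmetric $2\times2$ matrix $M_i$
satisfies $\|M_i'\|\le16T^{-2}$. Its off-diagonal entry $g_i$ is, up to sign, the
reciprocal of the determinant of the block of $J(q)-\lambda$ lying strictly
between $a_i$ and $b_i$. Hence
\begin{equation}\label{g}
(2mT)^{1-(b_i-a_i)}\le|g_i|\le(T/2)^{1-(b_i-a_i)}.
\end{equation}

Let $\mu_i^-(\lambda)<\mu_i^+(\lambda)$ be the eigenvalues of $M_i(\lambda)$. The
functions $\lambda-\mu_i^\pm(\lambda)$ increase, and $\lambda_i^\pm$ are their
zeros. Write the diagonal entries of $M_i(iT)$ as $iT+s_i\pm t_i$. With
$g_i=g_i(iT)$ we obtain
\begin{equation}\label{ev}
\Big|\lambda_i^\pm-iT-s_i\mp\sqrt{t_i^2+g_i^2}\,\Big|
\le16T^{-2}\,|\lambda_i^\pm-iT| .
\end{equation}

Suppose that $J(q)$ has the prescribed eigenvalues. The ordered diagonal entries
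differ from the ordered eigenvalues by at most $2$. So $q\in\Pi$ for some
splitting into pairs, and \eqref{ev} gives $|g_i|\le2\eta_i$. If $b_i-a_i<d_i$,
then \eqref{g} gives $|g_i|\ge(2m)^{-2m}T^{1/2}\eta_i>2\eta_i$. Hence
\eqref{pair} holds.

Conversely, let \eqref{pair} hold. Then
$|g_i|\le4^mT^{-1/2}\eta_i\le\eta_i/10$ on $\Pi$. The diagonal entries of the
matrices $M_i(iT)$ differ from the corresponding $q_j$ by functions of $q$ that
are bounded by $8/T$ and have Lipschitz constant at most $16T^{-2}$. By the
contraction principle, all parameters with $|s_i|\le\eta_i$ and
$0\le t_i\le2\eta_i$ are realized by a unique $q\in\Pi$, which depends
continuously on them. For these parameters the right side of \eqref{ev} is less
than $\eta_i/10$. So $\lambda_i^++\lambda_i^--2iT$ has opposite signs at
$s_i=\pm\eta_i$, and $\lambda_i^+-\lambda_i^--2\eta_i$ has opposite signs at
$t_i=0$ and $t_i=2\eta_i$. The comparison principle gives $q$ with
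$\lambda_i^\pm=iT\pm\eta_i$ for all $i$. \qed

\section{Appendix}

Here we prove the three auxiliary lemmas.

\medskip\noindent
{\bf Proof of Lemma \ref{Lap}.}
Let $\eta=|h(q)|\le1$, and let $[\alpha,\beta]$ be the convex hull of the
spectrum. On this interval $|\Delta|\le2\cosh\eta$. Chebyshev's inequality for
monic polynomials gives $((\beta-\alpha)/4)^p\le\cosh\eta$. Hence
$\beta-\alpha\le4+4\eta^2$.

The Rayleigh quotient of any $2p$-periodic sequence $y$, computed over a period,
lies in $[\alpha,\beta]$. Taking $y_j=(\pm1)^j$, we get $\alpha\le-2$ and
$\beta\ge2$. So $\beta\le2+4\eta^2$ and $[\alpha,\beta]\subset[-6,6]$. Since
$q_j\in[\alpha,\beta]$, we have $|q|\le6$. Now take $y=1+tq$ with $t=1/10$. Over
one period $\|y\|_2^2\le2p$, and
$$
((L-2)y,y)=-t^2\sum_j(q_{j+1}-q_j)^2+2t\sum_jq_j^2+t^2\sum_jq_j^3
\ge\frac1{10}\|q\|_2^2 .
$$
Thus $\|q\|_2^2\le80p\,\eta^2$. Finally, $|u|\le p|q|$. \qed

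\medskip\noindent
{\bf Proof of Lemma \ref{Lpol}.}
Write $(-1)^pP(-2\cos\kappa)=2\cos p\kappa+R(\kappa)$. Then $R$ is a polynomial
of degree at most $p-2$ in $\cos\kappa$, and $R(\kappa_n)=(-1)^nX_n$. So
$R(\kappa)\sin\kappa=\sum_{m=1}^{p-1}t_m\sin m\kappa$, and inversion of the
discrete sine transform gives $t_m=O(\xi)$. Hence $R,R'=O(\xi)$ on each interval
$|\kappa-\kappa_n|\le\pi/(2p)$.

On this interval the function $(-1)^n(2\cos p\kappa+R)$ is $O(\xi)$ at the
endpoints and equals $2+X_n$ at $\kappa_n$. Its maximum is therefore attained at
an interior critical point, which is $\kappa_n+O(\xi)$. The maximum lies between
$2+X_n$ and $2+X_n+O(\xi^2)$. We have found $p-1$ distinct real critical points
of $P$. So $P$ is admissible, and $2\cosh h_n=2+X_n+O(\xi^2)$. \qed

\medskip\noindent
{\bf Proof of Lemma \ref{Lemb}.}
There are at most $R=(\#S+1)^4$ nonzero sums to consider. Choose the values of
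$\psi$ on the basis vectors one after another. At each step, a sum whose last
nonzero coordinate is the current one excludes at most one value. So some value
in $\{0,\dots,R\}$ is available. \qed

\begin{thebibliography}{BCSS}

\bibitem[AAM]{AAM} Abrahamsen, M., Adamaszek, A., Miltzow, T.: The art gallery
problem is $\exists\R$-complete. J. ACM 69 (2022), no. 1, Art. 4.

\bibitem[BPR]{BPR} Basu, S., Pollack, R., Roy, M.-F.: Algorithms in real
algebraic geometry. 2nd ed., Springer, Berlin, 2006.

\bibitem[BV]{BV} Bienstock, D., Verma, A.: Strong NP-hardness of AC power flows
feasibility. Oper. Res. Lett. 47 (2019); arXiv:1512.07315.

\bibitem[BCSS]{BCSS} Blum, L., Cucker, F., Shub, M., Smale, S.: Complexity and
real computation. Springer, New York, 1998.

\bibitem[BC]{BC} Borobia, A., Canogar, R.: The real nonnegative inverse
eigenvalue problem is NP-hard. Linear Algebra Appl. 522 (2017);
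arXiv:1608.00931.

\bibitem[CFK]{CFK} Cobb, J., Faust, M., Kretschmer, A.: Inverse eigenvalue
problems, Floquet isospectrality and the Hilbert--Chow morphism.
arXiv:2601.09604.

\bibitem[EY]{EY} Eremenko, A., Yuditskii, P.: Comb functions. Contemp. Math.
578 (2012), 99--118.

\bibitem[F]{F} Friedland, S.: Matrices with prescribed off-diagonal elements.
Israel J. Math. 11 (1972), 184--189.

\bibitem[GJ]{GJ} Garey, M., Johnson, D.: Computers and intractability. Freeman,
San Francisco, 1979.

\bibitem[GS]{GS} Gesztesy, F., Simon, B.: $m$-functions and inverse spectral
analysis for finite and semi-infinite Jacobi matrices. J. Anal. Math. 73
(1997), 267--297.

\bibitem[H]{H} Hald, O.: Discrete inverse Sturm--Liouville problems. Numer.
Math. 27 (1977), 249--256.

\bibitem[JPT]{JPT} Jeronimo, G., Perrucci, D., Tsigaridas, E.: On the minimum of
a polynomial function on a basic closed semialgebraic set and applications.
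SIAM J. Optim. 23 (2013); arXiv:1112.0544.

\bibitem[Ka]{Ka} Kappeler, T.: On isospectral periodic potentials on a discrete
lattice. I. Duke Math. J. 57 (1988), 135--150.

\bibitem[KKr]{KKr} Korotyaev, E., Krasovsky, I.: Spectral estimates for periodic
Jacobi matrices. Comm. Math. Phys. 234 (2003), 517--532.

\bibitem[KKu]{KKu} Korotyaev, E., Kutsenko, A.: Inverse problem for the discrete
1D Schr\"odinger operator with small periodic potentials. Comm. Math. Phys. 261
(2006); arXiv:math/0507297.

\bibitem[MO]{MO} Marchenko, V., Ostrovski, I.: A characterization of the
spectrum of the Hill operator. Math. USSR Sbornik 26 (1975), 493--554.

\bibitem[Pa]{Pa} Papanicolaou, V.: Periodic Jacobi operators with complex
coefficients. J. Spectr. Theory 11 (2021), 781--819.

\bibitem[Pe]{Pe} Perkolab, L.: An inverse problem for a periodic Jacobi matrix
(Russian). Teor. Funktsii Funktsional. Anal. i Prilozhen. 42 (1984), 107--121.

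\bibitem[Sa]{Sa} Saburova, N.: On isospectral potentials on periodic discrete
graphs. arXiv:2611.06820.

\bibitem[Si]{Si} Simon, B.: Regularity and the Ces\`aro--Nevai class. J. Approx.
Theory 156 (2009); arXiv:0711.2695.

\bibitem[Te]{Te} Teschl, G.: Jacobi operators and completely integrable
nonlinear lattices. Math. Surveys Monogr. 72, AMS, Providence, RI, 2000.

\bibitem[V]{V} VandenBoom, T.: Reflectionless discrete Schr\"odinger operators
are spectrally atypical. Comm. Math. Phys. 359 (2018), 499--514.

\bibitem[vMou]{vMou} van Mouche, P.: Spectral asymptotics of periodic discrete
Schr\"odinger operators. I. Asymptotic Anal. 11 (1995), 263--287.

\bibitem[YHL]{YHL} Yu, W., Hoogeveen, H., Lenstra, J. K.: Minimizing makespan in
a two-machine flow shop with delays and unit-time operations is NP-hard.
J. Scheduling 7 (2004), 333--348.

\end{thebibliography}

\end{document}
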